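\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}

\title{Optimal $D$-ary Alphabetic Codes: Subquadratic Algorithms and a Converse via $(\min,+)$-Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since 1971 it has been known how to find an optimal binary alphabetic code for $m$ symbols in $O(m\log m)$ time. For code alphabets with $D\ge 3$ letters, the best established bound has remained cubic. We show that, for every fixed $D\geq 3$, the problem is governed by $(\min,+)$-convolution. We give an elementary $O(m^2)$ algorithm, and we prove that any $O(n^\alpha)$ algorithm for convolution, $\alpha>1$, yields optimal codes in time $O(m^\alpha)$. This gives expected time $O(m^{1.999})$ for arbitrary real weights. Conversely, computing the costs of all optimal alphabetic forests has exactly the same exponent as convolution, and a near-linear algorithm for a single optimal code would compute integer convolutions in time $\Ot(n^{3/2})$. For positive integer weights of sum $W$ we construct an optimal code in time $\Ot(W)$, and for any distribution we construct a code within $\epsilon$ of the optimum in time $\Ot(m/\epsilon)$.
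\end{abstract}

\section{Introduction}

Suppose that an unknown element of an ordered set must be found by tests that cut the remaining candidates into at most $D$ intervals and reveal the interval that holds it. Writing down the answers gives a prefix code over $D$ letters whose codewords are sorted like the elements. Such a code is called \emph{alphabetic}, and its average length is the expected number of tests. The same codes are used for compression when the encoded data must keep its order.

The binary case is well understood. Hu and Tucker \cite{HT} construct an optimal code for $m$ symbols in time $O(m\log m)$, and there are linear-time constructions with strong guarantees on the average length, such as those of Bruno, De Prisco, De Santis and Vaccaro \cite{BDDV}. The survey \cite{survey} describes this literature.

Much less is known already for $D=3$. Huffman's algorithm works for every $D$, but no comparably fast extension of the Hu--Tucker algorithm has been found, and optimal codes are still obtained by cubic dynamic programming. In this paper we bring the running time below quadratic for every fixed $D$. We also identify an obstacle to an algorithm as fast as that of Hu and Tucker: from three letters on, alphabetic coding can simulate $(\min,+)$-convolution.

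\section{Preliminaries}

Let $s_1\prec\dots\prec s_m$ be $m\ge2$ symbols with positive weights $\phi_1,\dots,\phi_m$, which need not sum to one. We identify $s_i$ with $i$. A \emph{$D$-ary alphabetic code} $C$ is a prefix-free, lexicographically increasing assignment of words over $\{0,\dots,D-1\}$ to the symbols. If the words have lengths $\ell_1,\dots,\ell_m$, the cost of $C$ is
\[
\mathbb{E}[C]=\sum_{i=1}^m\phi_i\,\ell_i .
\]
Throughout, $D\ge3$ is fixed, and $\Ot(\cdot)$ hides polylogarithmic factors.

We represent words by intervals. A \emph{cell} of \emph{depth} $d\ge0$ is an interval $[aD^{-d},(a+1)D^{-d})$ with $a\in\Z$. Two cells are either disjoint or nested. A \emph{segment} $I$ is a set of consecutive symbols, and $\phi(I)$ is its total weight.

\begin{definition}
A \emph{placement} of a segment $I$ in $[x,y)$ assigns to the symbols of $I$ disjoint cells contained in $[x,y)$, in left-to-right order. Its cost is $\sum_{i\in I}\phi_i\ell_i$, where $\ell_i$ is the depth of the cell of $i$. We let $F_I(x,y)$ be the minimum cost, or $\infty$ if there is no placement. We set $F_\emptyset(x,y)=0$ for $x\le y$, and $F_\emptyset(x,y)=\infty$ for $x>y$.
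\end{definition}

Translation, concatenation and scaling of placements give
\begin{align}
F_I(x+1,y+1)&=F_I(x,y),\label{shift}\\
F_{I\cup J}(x,z)&\le F_I(x,y)+F_J(y,z)\quad\text{if $J$ immediately follows $I$},\label{concat}\\
F_I(x,y)&\le \phi(I)+F_I(Dx,Dy).\label{scale}
\end{align}

Given a placement, the \emph{content} of a cell $Q$ is the set of symbols whose cells are subsets of $Q$. The \emph{weight} of $Q$ is the weight of its content, and $Q$ is \emph{empty} if its content is empty. To \emph{move} symbols from $Q$ to a cell $Q'$ means to apply to them the increasing affine map from $Q$ onto $Q'$. Their depths then change by the depth of $Q'$ minus the depth of $Q$.

For a placement of all the symbols in $[0,k)$, the nonempty cells are the nodes of an ordered $D$-ary forest with at most $k$ trees. The symbols are its leaves, and the cost is the total weight of its internal nodes. We write
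\[
f(k)=F_{\{1,\dots,m\}}(0,k)
\]
and call $f(1),\dots,f(m)$ the \emph{profile}. Thus $f(1)$ is the cost of an optimal code. In an optimal forest no node has exactly one child, since contracting it would lower the cost. It is enough to compute the lengths of an optimal code: giving each symbol in turn the leftmost possible cell of its depth builds a tree with fewer than $2m$ nodes in one traversal.

The \emph{$(\min,+)$-convolution}, or simply convolution, of two finite sequences is
\[
(a*b)(j)=\min_{i+i'=j}\bigl(a(i)+b(i')\bigr).
\]
Infinite entries can be simulated by large finite ones. We consider two models of computation. In the \emph{real model}, real numbers are added, subtracted and compared at unit cost. In the \emph{integer model}, we use a word RAM, and the inputs are integers bounded by a polynomial in their number. Statements that do not name a model hold in both.

Positivity of the weights is only a convenience. In the real model a zero can be replaced by a symbolic infinitesimal. In the integer model one can multiply all weights by $m^2$ and replace each zero by $1$; this adds less than $m^2$ to the cost of any forest of depth less than $m$, so every new optimum is an old one.

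\section{The new results in perspective}

For $D=2$, Gilbert and Moore \cite{GM} found optimal codes in time $O(m^3)$. Knuth \cite{Knuth} reduced this to $O(m^2)$ using the monotonicity of optimal roots, and Hu and Tucker \cite{HT} and Garsia and Wachs \cite{GW} gave algorithms that run in time $O(m\log m)$. Klawe and Mumey \cite{KM} obtained linear time when the weights are within a constant factor of each other.

For general $D$, Itai \cite{Itai} stated an $O(m^2\log D)$ bound based on Knuth's monotonicity principle. Gotlieb and Wood \cite{GoW} showed that this principle does not carry over to multiway trees. Without it, dynamic programming takes time $O(m^3\log D)$ (see also \cite{Go,VKW}), and to our knowledge this is the best bound established so far. The quadrangle inequality \cite{Yao}, from which monotonicity is usually derived, fails even for three symbols of weight one when $D=3$: the two adjacent pairs cost $2+2$, whereas the triple and its middle symbol cost $3+0$. Morgenthaler and Hu \cite{MH} proposed a method of Hu--Tucker type for $D=3$. They left open both its complexity and the case $D>3$.

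For convolution, no exponent below $2$ was known until the recent work of Alman and Vassilevska Williams \cite{AV}. Other subquadratic algorithms have followed, e.g., \cite{CIMY}, but the known exponents remain close to $2$.

We prove the following for every fixed $D\ge3$.
\begin{itemize}
\item An optimal code and the profile can be computed in time $O(m^2)$ by a short dynamic program (Theorem~\ref{thm:quad}).
\item They can be computed in time $O(m^\alpha)$ whenever convolution takes time $O(n^\alpha)$, $\alpha>1$ (Theorem~\ref{thm:conv}). The resulting bound $O(m^{1.999})$ is also below the one stated in \cite{Itai}.
\item For positive integer weights of sum $W$, an optimal code can be constructed in time $\Ot(W)$ (Theorem~\ref{thm:int}). If the weights count the occurrences of symbols in a text, this is near-linear in the length of the text. For any distribution, a code within $\epsilon$ of the optimum can be constructed in time $\Ot(m/\epsilon)$.
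\item Convolution reduces in linear time to computing the profile, and testing a claimed lower bound on a convolution reduces in linear time to finding one optimal code (Theorem~\ref{thm:hard}). In contrast with \cite{KM}, this holds for weights within a factor of $4$ of each other.
\end{itemize}

Several of our tools have precedents. The view of codewords as intervals underlies \cite{GM} and the existence conditions of Nakatsu \cite{Na} and Yeung \cite{Ye} that are used in \cite{BDDV}. For $D=2$, splitting at the heaviest symbol was used by Larmore and Przytycka \cite{LP}, and grouping weights within a factor of two by Klawe and Mumey \cite{KM}. Lemma~\ref{lem:convex} is an approximate form of the path-crossing argument for Monge graphs \cite{AST}. The fast convolution algorithms of \cite{AV,BC} are used as black boxes.

\section{On the construction of optimal codes}\label{sec:alg}

We begin with some local changes to a placement in $[x,y)$.

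\begin{definition}
A \emph{$d$-row} is a sequence of consecutive cells of depth $d$, contained in $[x,y)$, none of which is a proper subset of the cell of a symbol.
\end{definition}

A symbol whose cell meets a row belongs to the content of one cell of the row. Hence the contents can be slid along the row, keeping their order, at no cost.

\begin{lemma}\label{lem:lift}
Suppose that a $d$-row has two empty cells, and let $Q$ be a cell of depth $d+j$, $j\geq 1$, inside the row. Then the symbols can be rearranged inside the row so that the depths of those in $Q$ decrease by $j$ and all other depths are unchanged.
\end{lemma}
\begin{proof}
We may assume that $Q$ is nonempty. Let $Q^*$ be the cell of the row that contains $Q$. Split its content into the symbols to the left of $Q$, those in $Q$, and those to the right of $Q$. Because two cells are empty, we can slide the other contents so that three consecutive cells are available for these groups. Move the first and the third group from $Q^*$ to the outer two cells, and the second group from $Q$ to the middle one.
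\end{proof}

\begin{lemma}\label{lem:local}
Consider a placement of a segment in $[x,y)$, where $x,y\in D^{-1}\Z$.
\begin{enumerate}
\item Suppose that $\ell_c\ge\ell_b+2$, and that all symbols strictly between $b$ and $c$ have depth greater than $\ell_b$. Then there is a placement in $[x,y)$ in which $b$ and $c$ both have depth $\ell_b+1$ and all other depths are unchanged.
\item Suppose that the placement is optimal, and that a cell $Q$ of weight $g$ and depth greater than $d$ lies inside a $d$-row. Then any three consecutive cells of the row have total weight at least $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1), let $d=\ell_b+1$, and move $b$ to one of the $D$ subcells of depth $d$ of its cell. Take these $D$ subcells, the cell of depth $d$ that contains $c$, and all cells of depth $d$ in between. They lie in $[x,y)$ because $d\ge1$. They form a $d$-row because the symbols between $b$ and $c$ have depth at least $d$. At least $D-1\ge2$ of them are empty, so Lemma~\ref{lem:lift} applies to the cell of $c$.

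For 2), suppose that three consecutive cells weigh less than $g$ in total. Then none of them contains $Q$. Move their contents, in order, to three subcells of depth $d+1$ of the first one. This costs less than $g$ and empties two cells of the row. Lemma~\ref{lem:lift} then saves at least $g$, which contradicts optimality.
\end{proof}

Claim 1) lets us assume that the heaviest symbol is at most one level below the highest leaf. We can therefore split a segment at its heaviest symbol, which is known in advance, and not at the root of its tree.

\begin{theorem}\label{thm:quad}
An optimal $D$-ary alphabetic code and the profile can be computed in time $O(D^3m^2)$.
\end{theorem}
\begin{proof}
Let $c$ be a heaviest symbol of a nonempty segment $I$, and let $I'$ and $I''$ be the parts of $I$ before and after $c$. We claim that, for $x<y$ in $D^{-1}\Z$,
\begin{equation}\label{rec}
F_I(x,y)=\min\Bigl\{\phi(I)+F_I(Dx,Dy),\ \min_{e\in\{0,1\},\ z\in D^{-e}\Z}\bigl(F_{I'}(x,z)+e\,\phi_c+F_{I''}(z+D^{-e},y)\bigr)\Bigr\}.
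\end{equation}
By (\ref{concat}) and (\ref{scale}), the left side is at most the right side. For the other direction, take an optimal placement in which $\ell_c$ is as small as possible. If no symbol has depth $0$, scaling by $D$ shows that the first term is at most $F_I(x,y)$. Otherwise, let $b$ be a symbol of depth $0$ nearest to $c$. If $\ell_c\ge2$, claim 1) of Lemma~\ref{lem:local} reduces $\ell_c$ and changes the cost by at most $\phi_b-\phi_c\le0$, a contradiction. So $\ell_c\le1$, and the second term is at most $F_I(x,y)$.

We apply (\ref{rec}) to $\{1,\dots,m\}$, and recursively to $I'$ and $I''$. By (\ref{shift}) we may take $0\le x<1$, and $F_I(x,y)=0$ when $y-x\ge|I|+1$. Thus $I$ needs $O(D^2|I|)$ values, which we compute in order of decreasing $y-x$.

If $z-x\ge|I'|+2$, replacing $z$ by $z-1$ keeps the term $F_{I'}$ at zero and does not increase the term $F_{I''}$. So it suffices to try $O(D(|I'|+1))$ values of $z$ or, by symmetry, $O(D(|I''|+1))$ values. Using the smaller range, we spend time $O(D^3(|I'|+1)(|I''|+1))$ on $I$. The product $(|I'|+1)(|I''|+1)$ counts the segments within $I$ that contain $c$, and each nonempty segment is counted once in the whole recursion. The time bound follows. The lengths of an optimal code are found by tracing back the minima.
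\end{proof}

The inner minimum of (\ref{rec}) is made of convolutions. A faster convolution algorithm does not help directly, because for sorted weights the recursion already stores a quadratic number of values. We shall split at many symbols at once, and discard the values that no optimal solution uses.

\begin{definition}
\emph{Blocks} are defined recursively. The segment $\{1,\dots,m\}$ is a block. If $B$ is a block with largest weight $h_B$, its \emph{pivots} are its symbols of weight greater than $h_B/2$. The maximal nonempty segments of $B$ without pivots are blocks, called the \emph{children} of $B$. The \emph{pieces} of $B$ are its children and its single pivots, in left-to-right order.
\end{definition}

For example, the block with weights $(1,3,10,2,6,4,1)$ has the five pieces $(1,3)$, $(10)$, $(2)$, $(6)$, $(4,1)$, of which the second and the fourth are pivots.

By induction, a symbol adjacent to a child $R$ of $B$ has weight greater than $h_B/2\ge h_R$. Each symbol is a pivot of exactly one block, so there are at most $m$ blocks, and range-maximum queries find them in time $O(m\log m)$. A block $B$ has fewer than $2\phi(B)/h_B$ pivots, and so at most $5\phi(B)/h_B$ pieces. The values $h_B$ of the blocks that contain $i$ are at least $\phi_i$, and at least double from child to parent. Therefore
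\begin{equation}\label{total}
\sum_B\frac{\phi(B)}{h_B}=\sum_{i=1}^m\ \sum_{B\ni i}\frac{\phi_i}{h_B}\le 2m .
\end{equation}

For the analysis, fix an integer $1\le k<m$ and an optimal placement $P$ of all the symbols in $[0,k)$. Let $\Lambda$ be the largest weight of a cell of depth $1$ in $P$. It is positive because $k<m$, and every symbol heavier than $\Lambda$ has depth $0$. Let $\mu(I)$ be the least depth of a symbol of $I$.

We divide $[0,k)$ among the symbols by points $t_0=0<t_1<\dots<t_m=k$. For $0<i<m$, the point $t_i$ is the right end of the cell of $i$ if $\phi_i\ge\phi_{i+1}$, and the left end of the cell of $i+1$ otherwise. The \emph{span} of the segment $\{i,\dots,j\}$ is $[t_{i-1},t_j)$. If $I$ has span $[x,y)$, then
\begin{equation}\label{exact}
F_I(D^ex,D^ey)=\sum_{i\in I}\phi_i(\ell_i-e)\qquad\text{for every integer }0\le e\le\mu(I).
\end{equation}
Indeed, scaling $P$ gives a placement of this cost, and a cheaper one could be scaled back and substituted into $P$. Put
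\[
\Gamma=D^{-2}\Z,\qquad L(I,h)=28D\,\lceil\phi(I)/h\rceil .
\]

\begin{lemma}\label{lem:span}
Let $B$ be a block with $h_B\le8\Lambda$, let $\mu=\mu(B)$, and let $I$ be a piece of $B$ with span $[x,y)$. Then $D^\mu x$ and $D^\mu y$ belong to $\Gamma$, and $D^\mu(y-x)\le L(I,h_B)$.
\end{lemma}
\begin{proof}
Let $c$ be a pivot of $B$ or a symbol adjacent to $B$, so that $\phi_c>h_B/2$. Suppose that $\ell_c\ge\mu+3$, and let $b$ be a symbol of $B$ of depth $\mu$ nearest to $c$. Claim 1) of Lemma~\ref{lem:local} changes the cost by at most $\phi_b-2\phi_c<0$, which is impossible. Hence $\ell_c\le\mu+2$. By the choice of the points $t_i$, each of $x$ and $y$ is $0$, or $k$, or an endpoint of the cell of such a symbol $c$. This proves the first assertion.

For the second, let $d=\max(\mu-1,0)$. If $\mu=0$, the unit cells of $[0,k)$ form a $0$-row, and inside it is a cell of depth $1$ and weight $\Lambda\ge h_B/8$. If $\mu\ge1$, take the cells of depth $d$ that lie in the span of $B$ or contain a symbol of $B$. They are consecutive, and they form a $d$-row because all symbols of $B$ have depth greater than $d$. Inside this row is the cell of a symbol of weight $h_B$.

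In both cases, claim 2) of Lemma~\ref{lem:local} shows that any three consecutive cells of depth $d$ in $[x,y)$ weigh at least $h_B/8$. If $[x,y)$ contains $t$ cells of depth $d$, we get $\lfloor t/3\rfloor\le8\phi(I)/h_B$. Thus
\[
y-x\le(t+2)D^{-d}\le\bigl(24\phi(I)/h_B+4\bigr)D^{1-\mu}\le L(I,h_B)\,D^{-\mu}.\qedhere
\]
\end{proof}

\begin{definition}
A \emph{table} of \emph{reach} $L$ for a nonempty segment $I$ is a function $G$ on $\Gamma\times\Gamma$ such that $G(x+1,y+1)=G(x,y)$, $G(x,y)=\infty$ unless $0<y-x\le L$, and each finite $G(x,y)$ is the cost of a placement of $I$ in $[x,y)$. It is \emph{exact} at $(x,y)$ if $G(x,y)=F_I(x,y)$.
\end{definition}

A table is stored as $D^4$ sequences $G_{x,y}(j)=G(x,y+j)$, where $x,y\in\Gamma\cap[0,1)$ and $j=0,\dots,L$. Let $G$ and $G'$ be tables of reach $L$ and $L'$ for consecutive segments $I$ and $J$. Their \emph{product}
\[
(G\otimes G')(x,z)=\min_{y\in\Gamma}\bigl(G(x,y)+G'(y,z)\bigr)
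\]
is a table of reach $L+L'$ for $I\cup J$. Its sequence for the pair $x,z$ is the termwise minimum of $G_{x,y}*G'_{y,z}$ over $y\in\Gamma\cap[0,1)$, so a product takes $D^6$ convolutions. Since no table is smaller than $F_{I\cup J}$,
\begin{equation}\label{keep}
G(x,y)+G'(y,z)=F_{I\cup J}(x,z)\quad\Longrightarrow\quad G\otimes G'\text{ is exact at }(x,z).
\end{equation}
Algorithm~\ref{alg} computes a table $G_B$ for every block $B$. It does not depend on $k$ or $P$.

\begin{algorithm}
\caption{BlockTable($B$)}\label{alg}
\ForEach{piece $I$ of $B$}{
\eIf{$I$ is a pivot $i$}{Let $H_I(x,y)$ be $\phi_i$ times the least depth of a cell contained in $[x,y)$.}{Let $H_I=\text{BlockTable}(I)$.}
Keep only the entries of $H_I$ with $0<y-x\le L(I,h_B)$.
}
Let $H$ be the product of the tables $H_I$, in left-to-right order.\label{line:prod}

For $0<y-x\le$ the reach of $H$, by decreasing $y-x$, set $G_B(x,y)=\min\{H(x,y),\ \phi(B)+G_B(Dx,Dy)\}$.\label{line:scale}

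\Return $G_B$, with all other entries equal to $\infty$.
\end{algorithm}

\begin{lemma}\label{lem:exact}
Let $B$ be a block with $h_B\le8\Lambda$ and span $[x,y)$. If $0\le e\le\mu(B)$ and $D^ex,D^ey\in\Gamma$, then $G_B$ is exact at $(D^ex,D^ey)$.
\end{lemma}
\begin{proof}
We use induction on $|B|$. Let $\mu=\mu(B)$, and call \emph{scaled span} of a segment the pair of endpoints of its span, multiplied by $D^\mu$. By Lemma~\ref{lem:span}, the scaled span of a piece $I$ lies in $\Gamma\times\Gamma$ and is among the entries that are kept. The table $H_I$ is exact there. This is clear for a pivot, and for a child it follows by induction, since $\mu\le\mu(I)$.

The right side of (\ref{exact}) is additive over consecutive segments. Hence, by (\ref{keep}), every partial product in Line~\ref{line:prod} is exact at the scaled span of its segment. In particular $H(D^\mu x,D^\mu y)=\sum_{i\in B}\phi_i(\ell_i-\mu)$. Applying Line~\ref{line:scale} repeatedly gives
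\[
G_B(D^ex,D^ey)\le(\mu-e)\phi(B)+H(D^\mu x,D^\mu y)=\sum_{i\in B}\phi_i(\ell_i-e),
\]
and (\ref{exact}) completes the proof.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $\alpha>1$. If two sequences of length $n$ can be convolved in (expected) time $O(n^\alpha)$, then an optimal $D$-ary alphabetic code and the profile can be computed in (expected) time $O(m^\alpha)$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg} on $S=\{1,\dots,m\}$. In an optimal placement for $k=1$ no symbol has depth $0$, so $h_S\le\Lambda$. Lemma~\ref{lem:exact}, with $e=0$, gives $G_S(0,1)=f(1)$.

The factors in Line~\ref{line:prod} have total reach $N_B=O(\phi(B)/h_B)$. To multiply them, choose a factor such that those on either side of it have total reach at most $N_B/2$. Multiply each side recursively, and finish with at most two products. At level $t$ of this recursion each call has reach at most $N_B/2^t$, and all the calls together have reach at most $N_B$. The time is therefore
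\[
O\Bigl(\sum_{t\ge0}N_B\,(N_B/2^t)^{\alpha-1}\Bigr)=O(N_B^\alpha).
\]
By (\ref{total}), $\sum_BN_B=O(m)$. So the total time is $O(m^\alpha)$, and all tables together have $O(m\log m)$ entries.

In the integer model we must also check the size of the numbers. Each block adds $O(\log m)$ levels to a placement, so the entries are polynomial in $m$. They are thus polynomial in the length of any sequence longer than $m^{(\alpha-1)/2}$. Shorter sequences are convolved by the quadratic method, in total time $O(m^{(\alpha+1)/2}\log m)$.

To find the codeword lengths we trace $G_S(0,1)$ back through the stored tables. Each product is visited once, and its minimizing point is found by a linear scan. The profile is assembled from the tables $G_B$ in Appendix A.
\end{proof}

\begin{corollary}
An optimal $D$-ary alphabetic code can be constructed by a Las Vegas algorithm in expected time $O(m^{1.999})$ in the real model, and deterministically in time $O(m^{1.99975})$ in the integer model.
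\end{corollary}
\begin{proof}
By \cite[Theorem 2]{AV}, the $(\min,+)$-product of two $n\times n$ matrices takes Las Vegas expected time $O(n^{2.998})$ in the real model, and deterministic time $O(n^{2.9995})$ in the integer model. By \cite{Necklaces}, a convolution of length $n$ reduces to $O(\sqrt n)$ such products of order $O(\sqrt n)$, with $O(n^{3/2})$ additional work. Now apply Theorem~\ref{thm:conv}.
\end{proof}

For integer weights of moderate size, the convolutions can be done much faster. The \emph{envelope} $\breve a$ of a sequence $a$ is the function whose graph is the lower convex hull of the points $(j,a(j))$ with $a(j)<\infty$. The next lemma is proved in Appendix B.

\begin{lemma}\label{lem:convex}
Let $I$ be a nonempty segment whose weights are at most $h$. Let $u(j)=F_I(x,y+j)$, where $j$ ranges over a finite interval of integers on which $y+j>x$. Then $u\le\breve u+h$.
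\end{lemma}

We combine it with the following theorem of Bringmann and Cassis \cite{BC}. Suppose that two integer sequences have total length $n$ and entries in $[-U,U]$, and that each lies between some convex function and that function plus $\Delta$, where $\Delta\ge1$. Then their convolution can be computed in time $n\Delta\log^{O(1)}(nU)$.

\begin{theorem}\label{thm:int}
For positive integer weights of sum $W$, an optimal $D$-ary alphabetic code can be constructed in time $\Ot(W)$.
\end{theorem}
\begin{proof}
We modify each convolution $a*b$ performed for a block $B$. Put $h=h_B$. We may assume that both sequences have finite entries, and we restrict each to the range between its first and last finite entry. The convex hull of a Minkowski sum is the Minkowski sum of the hulls. Hence the envelope $\breve c$ of $c=a*b$ is obtained from $\breve a$ and $\breve b$ in linear time, and $\breve a(i)+\breve b(i')\ge\breve c(i+i')$. Let
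\[
a'=\min(a,\lceil\breve a\rceil+h+1),\qquad b'=\min(b,\lceil\breve b\rceil+h+1).
\]
Compute $a'*b'$ by \cite{BC} with $\Delta=h+2$, and replace its $j$-th entry by $\infty$ whenever it exceeds $\breve c(j)+h$. A sum $a'(i)+b'(i')$ that uses an altered entry is at least $\breve c(i+i')+h+1$. So the output is $c(j)$ if $c(j)\le\breve c(j)+h$, and $\infty$ otherwise.

The modified product is therefore still a table. We check that it satisfies (\ref{keep}). Let $a=G_{x,y}$, $b=G'_{y,z}$, and let $u(j)=F_{I\cup J}(x,z+j)$ on the range of $c$. From $u\le c$ we get $\breve u\le\breve c$. If $c(j)=u(j)$, Lemma~\ref{lem:convex} gives $c(j)\le\breve u(j)+h\le\breve c(j)+h$, and the entry is retained. The proof of Lemma~\ref{lem:exact} uses no other property of products, so the algorithm still finds an optimal code.

Block $B$ now takes time $N_Bh_B\log^{O(1)}W=\phi(B)\log^{O(1)}W$. Each symbol lies in at most $1+\log_2W$ blocks, and the bound follows.
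\end{proof}

\begin{corollary}
For every probability distribution $\phi$ and every $0<\epsilon\le1$, a $D$-ary alphabetic code $C$ with $\mathbb{E}[C]\le f(1)+\epsilon$ can be constructed in time $\Ot(m/\epsilon)$.
\end{corollary}
\begin{proof}
In an optimal code, let $Q$ be a nonempty cell two levels below a cell $Q^*$. Use three subcells of $Q^*$, one level below it, for the symbols of $Q^*$ to the left of $Q$, those in $Q$, and those to the right of $Q$. The symbols in $Q$ rise by one level and the others descend by one. By optimality, $Q$ has at most half the weight of $Q^*$. Hence $\phi_i\le2^{-\lfloor\ell_i/2\rfloor}$ for all $i$.

Let $d=2\lceil\log_2(2m^2/\epsilon)\rceil$ and $d'=d+\lceil\log_2m\rceil$. A symbol of depth greater than $d$ has probability at most $\epsilon/(2m^2)$. Replacing each subtree rooted at depth $d$ by a balanced one thus gives a code $C'$ with lengths at most $d'$ and $\mathbb{E}[C']\le f(1)+\epsilon/2$.

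Put $N=\lceil2md'/\epsilon\rceil$, and let $C$ be the code of Theorem~\ref{thm:int} for the weights $\lfloor N\phi_i\rfloor+1$, whose sum is at most $N+m$. Comparing $C$ and $C'$ under these weights gives $N\,\mathbb{E}[C]\le N\,\mathbb{E}[C']+md'$. So $\mathbb{E}[C]\le f(1)+\epsilon$.
\end{proof}

\section{On the converse reduction}

We now show that every sequence occurs in some profile, up to an affine term, and that concatenating the corresponding instances convolves the sequences.

Let $a_1,\dots,a_r$, with $r\le3$, be sequences indexed by $0,\dots,n$, where $n\geq 1$. By subtracting constants we may assume that $a_p(n)=0$ for all $p$. We first give each symbol a \emph{base weight}. Let $X$ stand for $D-3$ symbols of base weight $10$. A \emph{gadget} consists of $n$ copies of the period
\begin{equation}\label{period}
\underline{4},\ 12,\ X,\ \underline{4},\ X,\ 11,\ \underline{5},\ X,\ \underline{5},\ 11,\ X,
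\end{equation}
followed by one more $\underline{4}$. The underlined symbols are \emph{markers}. The instance consists of $r$ gadgets, each followed by at least $D$ symbols of base weight $10$.

A \emph{window} is a segment that runs from a marker to the next marker of the same gadget, both included. Each gadget has windows $V_1,\dots,V_{4n}$, and consecutive windows share a marker. The windows $V_{4q-1}$ have $D-1$ symbols and are called \emph{short}. All the others have $D$ symbols.

For example, if $D=3$ and $n=1$, the gadget is $(4,12,4,11,5,5,11,4)$. Its windows are $(4,12,4)$, $(4,11,5)$, $(5,5)$ and $(5,11,4)$. Joining the symbols of a window under one root costs exactly $10$ for each tree saved.

\begin{lemma}\label{lem:base}
A segment $V$ with $2\le|V|\le D$ has base weight $10(|V|-1)$ if it is a window, and at least $10(|V|-1)+1$ otherwise.
\end{lemma}
\begin{proof}
For windows, this is read off (\ref{period}). Symbols other than markers have base weight at least $10$, so a segment with at most one marker has base weight at least $10(|V|-1)+4$. A segment of at most $D$ symbols with two or more markers contains a window. If it is not that window, it consists of a short window and one of its two neighbors, both of which have base weight $11$.
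\end{proof}

To define the actual weights, put
\[
\eta_{p,q}=a_p(q-1)-a_p(q)\quad(1\le q\le n),\qquad\gamma=1+\sum_{p,q}|\eta_{p,q}|,\qquad M=(D+3)\gamma .
\]
Multiply every base weight by $M$, and subtract $\gamma$ from every marker. Then add $\eta_{p,q}$ to the second symbol of base weight $11$ in period $q$ of gadget $p$. This symbol lies in $V_{4q}$ and in no other window. All weights are between $3M$ and $12M$. If $m$ is the number of symbols, let
\[
A(k)=10M(m-k)-4rn\gamma,\qquad k_0=m-2rn(D-1).
\]

\begin{lemma}\label{lem:gadget}
We have $f(k)>A(k)-\gamma$ for every $k\ge1$. Moreover, for $0\le j\le rn$,
\begin{equation}\label{encode}
f(k_0+j)=A(k_0+j)+(a_1*\dots*a_r)(j)<A(k_0+j)+\gamma .
\end{equation}
\end{lemma}
\begin{proof}
Consider a forest with $k'\le k$ trees in which no node has exactly one child. Call an internal node \emph{tight} if its children are leaves and form a window. A tight node with $\delta$ children has weight $10M(\delta-1)-2\gamma$, plus the term $\eta_{p,q}$ of its window if there is one.

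Now take an internal node with $\delta$ children that is not tight. If it has exactly $\delta$ leaves below it, their base weight is at least $10(\delta-1)+1$ by Lemma~\ref{lem:base}. If it has more, the same lemma shows that the first $\delta+1$ have base weight at least $10(\delta-1)+4$. Each symbol was perturbed by at most $\gamma$, so in both cases the node weighs at least
\[
10M(\delta-1)+M-(D+1)\gamma=10M(\delta-1)+2\gamma .
\]

Let $\mathcal J$ be the set of windows of the tight nodes, let $\eta(\mathcal J)$ be the sum of their terms $\eta_{p,q}$, and let $\nu$ be the number of the other internal nodes. The numbers $\delta-1$ sum to $m-k'$ over all internal nodes. Hence the cost is at least
\begin{equation}\label{slack}
A(k)+\eta(\mathcal J)+\bigl[\,10M(k-k')+2\gamma(2rn-|\mathcal J|)+2\gamma\nu\,\bigr],
\end{equation}
with equality if $\nu=0$. The windows of $\mathcal J$ are disjoint, so $\mathcal J$ contains at most one window of each pair $V_{2i-1},V_{2i}$, and $|\mathcal J|\le2rn$. The bracket is therefore either zero or at least $2\gamma$. Since $|\eta(\mathcal J)|<\gamma$, the first assertion follows. It also follows that, if some forest makes the bracket zero, then every optimal forest does.

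It remains to list the forests for which the bracket is zero. All their internal nodes are tight, and they use one window from each pair. Using $V_{2i}$ excludes $V_{2i+1}$. So in each gadget the windows used are
\[
V_1,V_3,\dots,V_{2s-1},\ V_{2s+2},V_{2s+4},\dots,V_{4n}
\]
for some $s\in\{0,\dots,2n\}$, and every such choice gives a forest. For gadget $p$, put $j_p=\lfloor s/2\rfloor\in\{0,\dots,n\}$. The list contains exactly $j_p$ short windows, and it contains $V_{4q}$ exactly when $q>j_p$. The gadget thus contributes $\sum_{q>j_p}\eta_{p,q}=a_p(j_p)$ to $\eta(\mathcal J)$, and the forest has $k_0+\sum_pj_p$ trees. Minimizing subject to $\sum_pj_p=j$ gives (\ref{encode}).
\end{proof}

\begin{theorem}\label{thm:hard}
Fix $D\ge3$ and $\alpha\ge1$.
\begin{enumerate}
\item If the profile can be computed in time $O(m^\alpha)$, then convolution can be computed in time $O(n^\alpha)$.
\item Suppose that an optimal $D$-ary alphabetic code, or only its cost, can be computed in time $O(m^\alpha)$. Then, given sequences $a,b,c$ indexed by $0,\dots,n$, one can decide in time $O(n^\alpha)$ whether $c(j)\le(a*b)(j)$ for all $j\le n$. In the integer model, convolution can then be computed in time $\Ot(n^{1+\alpha/2})$.
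\end{enumerate}
Both claims hold even if the algorithms accept only weights within a factor of $4$ of each other.
\end{theorem}
\begin{proof}
With $D$ symbols after each gadget, the instance has $O(n)$ symbols and is built in linear time. Its weights are polynomially bounded integers if the given entries are. Claim 1) is then (\ref{encode}) with $r=2$.

For 2), take $r=3$, with the sequences $a$, $b$ and $j\mapsto-c(n-j)$. The answer is positive exactly when entry $n$ of their convolution is nonnegative. By (\ref{encode}), it suffices to find $f(k)$ for $k=k_0+n$. Appending a symbol of base weight $10$ increases $k_0$ by one, so with $O(n)$ further symbols we can make $k=D^e$ for an integer $e$. Let $W$ be the total weight. We claim that
\begin{equation}\label{onetree}
f(1)=eW+f(k).
\end{equation}
By (\ref{scale}), $f(1)\le eW+f(k)$. Conversely, take an optimal code, and let $T=\sum_i\max(e-\ell_i,0)$. Move each symbol of depth $e-t$, $t\ge1$, to a subcell of depth $e$. This costs at most $12Mt$ and leaves $D^t-1\ge2t$ cells of depth $e$ empty. Scaling by $D^e$ and closing up the empty cells gives a placement in $[0,k-2T)$. Hence
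\[
f(1)-eW\ \ge\ f(k-2T)-12MT\ >\ A(k)+8MT-\gamma,
\]
by Lemma~\ref{lem:gadget}. If $T\ge1$, the right side exceeds $A(k)+\gamma>f(k)$, a contradiction. So $T=0$, and the first inequality proves (\ref{onetree}).

The last assertion of 2) follows from a reduction of Cygan, Mucha, W\k{e}grzycki and W{\l}odarczyk \cite{CMWW}. Up to a change of sign, our test is their problem \textsc{MaxConv UpperBound}, and they show that an algorithm for it with running time $t(n)$ computes integer convolutions in time $\Ot(n\,t(\sqrt n))$.
\end{proof}

Theorems~\ref{thm:conv} and~\ref{thm:hard} together give the following.

\begin{corollary}
In the integer model, let $\alpha_{\rm conv}$, $\alpha_{\rm prof}$ and $\alpha_{\rm code}$ be the infima of the exponents achievable for convolution, for the profile and for one optimal code. For every fixed $D\ge3$,
\[
\alpha_{\rm prof}=\alpha_{\rm conv},\qquad 2\alpha_{\rm conv}-2\ \le\ \alpha_{\rm code}\ \le\ \alpha_{\rm conv}\ <\ 2 .
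\]
\end{corollary}

\begin{remark}
The reductions preserve polylogarithmic factors, so a ternary algorithm as fast as that of Hu and Tucker would compute integer convolutions in time $\Ot(n^{3/2})$. This is a relative statement, since no superlinear lower bound on the exponent of convolution is known. We have not determined whether $\alpha_{\rm code}=\alpha_{\rm conv}$. Equality would follow if testing a lower bound on a convolution had the same exponent as computing the convolution.
\end{remark}

\section*{Appendix A: The profile in Theorem~\ref{thm:conv}}

We have $f(m)=0$. We show how to obtain $f(k)$ for all $k<m$ from the tables $G_B$. Note that $G_B(0,1)$ is finite for every block. This is clear if $|B|=1$, and otherwise it follows by regarding $B$ as an instance of its own.

\emph{The procedure.} Scan the numbers $2^j\phi_i$, for $1\le i\le m$ and $1\le j\le\lceil\log_2m\rceil+1$, in decreasing order. Keep the first one, and keep a later one if it is at most half of the last one kept. We call the kept numbers \emph{thresholds}.

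For a threshold $\tau$, let $\mathcal B_\tau$ be the set of maximal blocks with $h_B\le\tau$. These blocks are disjoint. Let $r_\tau$ be the number of symbols outside them; each such symbol has weight greater than $\tau/2$. Call $B\in\mathcal B_\tau$ \emph{small} if $\phi(B)<\tau/16$, and \emph{large} otherwise. Let $s_\tau$ be the number of small blocks. We skip $\tau$ if there is no large block.

For each large block take the sequence $G_B(0,j)$, $0\le j\le L(B,\tau)$. For all the small blocks together take the two-term sequence
\[
g(0)=\sum_{B\text{ small}}G_B(0,1),\qquad g(1)=g(0)+\min_{B\text{ small}}\bigl(G_B(0,2)-G_B(0,1)\bigr),
\]
where an empty minimum is $\infty$. Convolve all these sequences. A finite entry $j$ of the result is the cost of a placement in $[0,r_\tau+s_\tau+j)$, in which the outside symbols have depth $0$. We record it as an upper bound on $f(r_\tau+s_\tau+j)$. At the end, we output for each $k$ the least bound recorded at an index not exceeding $k$. This is at least $f(k)$, because $f$ is nonincreasing.

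\emph{Correctness.} Fix $k<m$, and let $P$ and $\Lambda$ be as in Section~\ref{sec:alg}. If $i$ is a heaviest symbol in a cell of depth $1$ and weight $\Lambda$, then $\phi_i\le\Lambda\le m\phi_i$. So one of the scanned numbers lies in $[2\Lambda,4\Lambda)$, and some threshold $\tau$ lies in $[2\Lambda,8\Lambda)$.

The symbols outside the blocks of $\mathcal B_\tau$, among them all neighbors of these blocks, are heavier than $\Lambda$ and so have depth $0$ in $P$. The span of each $B\in\mathcal B_\tau$ therefore has integer endpoints. Let $k_B\geq 1$ be its length. By Lemma~\ref{lem:exact} and (\ref{exact}), with $e=0$,
\[
f(k)=\sum_{B\in\mathcal B_\tau}G_B(0,k_B),\qquad r_\tau+\sum_{B\in\mathcal B_\tau}k_B\le k .
\]
The cell of weight $\Lambda>\tau/8$ lies in the span of one of these blocks, which is then large.

By claim 2) of Lemma~\ref{lem:local}, any three consecutive unit cells of $[0,k)$ weigh at least $\Lambda$. Hence $k_B\le24\phi(B)/\tau+2\le L(B,\tau)$ for every $B\in\mathcal B_\tau$. A small block weighs less than $\Lambda/2$, so it has $k_B\le2$. Suppose that two small blocks had $k_B=2$. Pushing each of them one level down, into a single unit cell, would cost less than $\Lambda$ and would empty two unit cells. Lemma~\ref{lem:lift} would then save $\Lambda$, a contradiction. Thus at most one small block has $k_B=2$, and the procedure records a value at most $f(k)$ at an index at most $k$.

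\emph{Running time.} As $\tau$ decreases, each block enters $\mathcal B_\tau$ and leaves it at most once, and changes from small to large at most once. After sorting these events, we can maintain $r_\tau$, $s_\tau$, $g$ and the list of large blocks with balanced search trees, in total time $O(m\log^2m)$.

The sequence of a large block has length $O(\phi(B)/\tau)$. Consecutive thresholds differ by a factor of at least two, so
\[
\sum_\tau\ \sum_{B\in\mathcal B_\tau}\frac{\phi(B)}{\tau}\le\sum_{i=1}^m\ \sum_{\tau\ge\phi_i}\frac{\phi_i}{\tau}\le2m .
\]
The sequences for all thresholds therefore have total length $O(m)$. Convolving them in the balanced order used in the proof of Theorem~\ref{thm:conv} takes time $O(m^\alpha)$. \hfill$\square$

\section*{Appendix B: Proof of Lemma~\ref{lem:convex}}

We first show that, for integers $j_1<j<j_2$ in the range of $u$ and $j'=j_1+j_2-j$,
\begin{equation}\label{cross}
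u(j)+u(j')\le u(j_1)+u(j_2)+h .
\end{equation}
Number the symbols of $I$ as $1,\dots,n$, and put $\delta=j_2-j$. Let $P$ be a placement of cost $u(j_2)$ in $[x,y+j_2)$. By (\ref{shift}), there is a placement $P'$ of cost $u(j_1)$ in $[x+\delta,y+j')$. Choose points $x=z_0<\dots<z_n=y+j_2$ such that the cell of each symbol $i$ in $P$ lies in $[z_{i-1},z_i)$. Choose $x+\delta=z'_0<\dots<z'_n=y+j'$ in the same way for $P'$. Since $z_0<z'_0$ and $z_n>z'_n$, there is an $i$ with $z_{i-1}\le z'_{i-1}$ and $z'_i\le z_i$.

We form two new placements. The first follows $P$ before $i$ and $P'$ after $i$. It lies in $[x,y+j')$ and leaves $[z_{i-1},z'_i)$ free for $i$. The second follows $P'$ before $i$ and $P$ after $i$. It lies in $[x+\delta,y+j+\delta)$ and leaves $[z'_{i-1},z_i)$ free for $i$.

Both free intervals contain the cell of $i$ in $P'$. Split the cell of $i$ in $P$ into its $D$ subcells of the next depth. If the first subcell ends at or before $z'_i$, it lies in the first free interval. Otherwise the last subcell lies in the second free interval. We use this subcell for $i$ in one new placement, and the cell from $P'$ in the other. The two costs sum to $u(j_1)+u(j_2)+\phi_i$, which proves (\ref{cross}).

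At a vertex of the envelope we have $u(j)=\breve u(j)$. Any other $j$ lies between two consecutive vertices $j_1<j_2$, and $\breve u$ is affine between them. So (\ref{cross}) gives $u(j)+u(j')\le\breve u(j)+\breve u(j')+h$. Since $u(j')\ge\breve u(j')$, we conclude that $u(j)\le\breve u(j)+h$. \hfill$\square$

\end{document}
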